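# A short proof of finite length for locally analytic vectors of $\mathrm{GL}_2(F)$ and $D^\times$, for every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding proved that an admissible Banach representation of $\mathrm{GL}_2(F)$ or $D^\times$ with an infinitesimal character has finite length, as do its locally analytic vectors, provided $p>2$ or $F=\mathbf Q_p$. We give a short proof that uses only the foundations of the theory of distribution algebras. It works for all $p$ and $F$.

## 1. Introduction

Let $F$ and $E$ be finite extensions of $\mathbf Q_p$, and put $d=[F:\mathbf Q_p]$. Let $B$ be $M_2(F)$ or the quaternion division algebra $D$ over $F$, and put $G=B^\times$. "Locally analytic" means locally $\mathbf Q_p$-analytic.

**Theorem.** *Let $p$ be any prime and let $\Pi$ be an admissible Banach $E$-representation of $G$. Suppose that the centre of $U(E\otimes_{\mathbf Q_p}\operatorname{Lie}G)$ acts on $\Pi^{\rm an}$ by a character. Then $\Pi^{\rm an}$ has finite length as an admissible locally analytic representation, and $\Pi$ has finite length as an admissible Banach representation.*

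**Previous results.** Ding [Din, Thm. 1.1] proved this when $p>2$ or $F=\mathbf Q_p$. Earlier results [Paš, DPS, HW, LW] treat $F=\mathbf Q_p$ under further hypotheses. To my knowledge Ding's is the only previous proof. It uses Sorgdrager's theorem on the Casimir ideal [Sor], canonical dimension, a classification of support components at each radius, Kummer theory, and the orbit method [BS].

For $p>2$, Zhao [Zha] and Dotto–Le–Le Hung–Morra [DLLM] have since obtained mod $p$ counterparts. The latter prove finite length for admissible mod $p$ representations of $\mathrm{GL}_2(F)$ that have a central character and satisfy Sorgdrager's annihilation condition. That statement fails for $D^\times$, and it does not address $\Pi^{\rm an}$.

**What is new.** The proof below uses no result from the papers just cited. The case $p=2$, $F\ne\mathbf Q_2$ appears to be new. There are four simplifications.

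1. We choose an open subgroup for which the symbol of one Casimir element is simply the product of the symbols of two root vectors. This gives finite generation over a torus directly, for both groups and all $p$ (§3).
2. An injectivity lemma (Lemma 6) bounds a whole chain by one inequality between ranks. No canonical dimension or induction on dimension is needed.
3. Density of polynomials (Lemma 7) replaces the classification of support components and the proof of their irreducibility.
4. Counting characters of an abelian group replaces the orbit method (§5).

**Borrowed ideas.** The plan of restricting to a ramified torus and counting ranks is Ding's, as are the argument of Lemma 5 and the use of Galois conjugation for $D^\times$. Taking symbols of the Casimir element for weighted norms at several radii is Sorgdrager's idea. Lemma 3 is a variant of an argument in [ST, §4] and [Sor, §5]. Density of polynomials goes back to Amice [Ami].

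## 2. Preliminaries

Write $\mathcal O,\varpi,\mathbf F$ for the ring of integers, a uniformizer and the residue field of $E$. Normalize valuations by $v(p)=1$. Let $\mathcal D(H)$ be the algebra of $E$-valued locally analytic distributions on a compact group $H$; it contains $E[H]$ as a dense subalgebra. We use the following facts.

**(A)** [ST, §4]. Let $H$ be a uniform pro-$p$ group with minimal generating set $(g_i)$, and put $b_i=g_i-1$. The elements of the noetherian ring $\mathcal O[[H]]$ are uniquely the ordered series $\sum a_\gamma b^\gamma$ with $a_\gamma\in\mathcal O$. The Fréchet algebra $\mathcal D(H)$ consists of the series with $a_\gamma\in E$ and $|a_\gamma|r^{|\gamma|}\to0$ for all $r<1$. The Lie algebra element $\log g_i$ is the series $\log(1+b_i)$.

**(B)** [ST, Thms. 5.2, 7.1 and Prop. 6.4]. Let $H\subset G$ be compact open and put $\Lambda=\mathcal O[[H]]$. Then $\mathcal D(H)$ is flat over $\Lambda$. The space $\Pi^{\rm an}$ is dense in $\Pi$. It is admissible, in particular reflexive, and its subobjects are its closed $G$-stable subspaces. Its strong dual is the Fréchet module
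$$N=\mathcal D(H)\otimes_\Lambda\Pi',$$
where $\Pi'$ is finitely generated over $\Lambda[1/p]$.

**(C)** [ST, §3]. Let $T\cong\mathbf Z_p^d$. Then $R=\mathcal D(T)$ is the ring of rigid functions on the open polydisc $\mathcal X$ of characters of $T$. Write $R=\varprojlim R_n$, using closed polydiscs. Coadmissible $R$-modules are equivalent to coherent sheaves on $\mathcal X$ by taking global sections. Such a module $Q$ is the limit of the finite $R_n$-modules $R_n\otimes_RQ$, and its closed submodules are coadmissible.

By (B), a closed subrepresentation of $\Pi$ is the closure of its intersection with $\Pi^{\rm an}$. By Hahn–Banach, a closed subspace of $\Pi^{\rm an}$ is determined by its annihilator in $N$. So **it suffices to bound the length of chains of closed $G$-stable subspaces of $N$.** For this we may enlarge $E$.

Let $G_1$ be the kernel of the reduced norm, and let $\mathcal O_B$ be $M_2(\mathcal O_F)$ or $\mathcal O_D$. Let $\pi$ be a uniformizer of $F$, and embed the field $L=F(\vartheta)$, $\vartheta^2=\pi$, in $B$. By Skolem–Noether,
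$$B=L\oplus L\iota,\qquad \iota\vartheta=-\vartheta\iota,\qquad \iota^2\in F^\times .$$
Multiplying $\iota$ by a power of $p$, we arrange that
$$v(\iota^2)>v(4).\tag{1}$$

Assume that $E$ contains all conjugates of $L$. Let $\Sigma$ be the set of the $d$ embeddings $F\to E$. Denote the two extensions of $\sigma\in\Sigma$ to $L$ by $\sigma,\bar\sigma$, and the corresponding idempotents of $E\otimes_{\mathbf Q_p}L$ by $1_\sigma,1_{\bar\sigma}$. Then
$$e_\sigma=1_\sigma\iota,\qquad f_\sigma=\sigma(\iota^2)^{-1}1_{\bar\sigma}\iota,\qquad h_\sigma=1_\sigma-1_{\bar\sigma}$$
form an $\mathfrak{sl}_2$-triple in the $\sigma$-factor of $E\otimes B\cong\prod_\Sigma M_2(E)$. Its span $\mathfrak s_\sigma$ is stable under $G$, and $\mathfrak s=\bigoplus\mathfrak s_\sigma$ equals $E\otimes\operatorname{Lie}G_1$. The $h_\sigma$ form a basis of $E\otimes F\vartheta$.

By hypothesis, the centre $F$ of $\operatorname{Lie}G=B$ acts on $N$ by scalars, and the Casimir element
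$$\Omega_\sigma=4f_\sigma e_\sigma+h_\sigma^2+2h_\sigma\in U(\mathfrak s_\sigma)$$
acts by a scalar $c_\sigma$.

## 3. Finite generation over a torus

In this section we fix one $\sigma$ and drop it from $e,f,h,\Omega,c$.

Let $\ell$ be the ramification index of $L/\mathbf Q_p$, so that $v(\vartheta)=1/\ell$. Let $u_1,\dots,u_r\in\mathcal O_F$ lift an $\mathbf F_p$-basis of the residue field. The $u_i\vartheta^j$ with $0\le j<\ell$ form a $\mathbf Q_p$-basis of $L$. If $(z_{ij})$ is the trace-dual basis, then $1_\sigma=\sum\sigma(u_i\vartheta^j)\otimes z_{ij}$, and likewise for $\bar\sigma$.

Put $w=\frac p{p-1}-\frac1{2\ell}$. Choose a $\mathbf Q_p$-basis $x_1,\dots,x_{4d}$ of $B$, with weights $w_1,\dots,w_{4d}$, as follows:

- $x_1,\dots,x_d$ is a basis of $F\vartheta$ whose $\mathcal O$-span contains $h$, each element of weight $w$;
- $x_{d+1},\dots,x_{2d}$ is a basis of $F$, each element of weight $w$;
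- the remaining elements are the $x_{ij}=z_{ij}\iota$, of weight $w-j/\ell$.

All weights lie strictly between $\frac1{p-1}$ and $\frac p{p-1}$. We have
$$e=\sum_{i,j}\sigma(u_i)\,\sigma(\vartheta)^j\,x_{ij},\qquad \sigma(\iota^2)f=\sum_{i,j}\sigma(u_i)\,(-\sigma(\vartheta))^j\,x_{ij}.\tag{2}$$

Take $\kappa$ so large that $\mathfrak h=\bigoplus\mathbf Z_p\,p^\kappa x_i$ satisfies $\mathfrak h\subset p\mathcal O_B$ and $\mathfrak h\cdot\mathfrak h\subset p^{2p}\mathfrak h$. Then $H=1+\mathfrak h=\exp\mathfrak h$ is uniform, with generators $g_i=\exp(p^\kappa x_i)$. Its $p^n$-th powers form the subgroup $1+p^n\mathfrak h$, so every commutator is a $p^{2p}$-th power.

Let $T\cong\mathbf Z_p^d$ be the closed subgroup generated by $g_1,\dots,g_d$. It lies in $L^\times\cap G_1$.

**Proposition 1.** *$N$ is finitely generated over $\mathcal D(T)$.*

We prove this after three lemmas. The topology of $\mathcal D(H)$ is defined by
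$$v_n\Big(\sum a_\gamma b^\gamma\Big)=\min_\gamma\Big(v(a_\gamma)+p^{-n}\sum_i w_i\gamma_i\Big),\qquad n\ge1 .$$
Each $v_n$ is discretely valued and defines the compact topology on $\Lambda=\mathcal O[[H]]$.

**Lemma 2.** *For all $\beta,\gamma$ we have $v_n(b^\beta b^\gamma-b^{\beta+\gamma})>v_n(b^{\beta+\gamma})$.*

*Proof.* Give a word $p^kb_{i_1}\cdots b_{i_t}$, not necessarily ordered, the weight $k+\sum_j v_n(b_{i_j})$. Let $\Phi^s\subset\mathbf Z_p[[H]]$ be the closed span of the words of weight at least $s$. Then $\Phi^s\Phi^{s'}\subset\Phi^{s+s'}$, and $\Phi^s\to0$ as $s\to\infty$.

Put $\delta=p^{-n}/(p-1)$, so that $\delta<v_n(b_i)<p\delta$. The maximal ideal $\mathfrak m$ of $\mathbf Z_p[[H]]$ lies in $\Phi^\delta$. Since $g^p-1\in(g-1)\mathfrak m$ for $g\in H$, and commutators are $p^{2p}$-th powers,
$$b_ib_j-b_jb_i=g_ig_j-g_jg_i\in\mathfrak m^{2p+1}\subset\Phi^{v_n(b_i)+v_n(b_j)+\delta}.$$
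So a word of weight $s$ is congruent to its ordered rearrangement modulo $\Phi^{s+\delta}$. Iterating shows that $v_n\ge s$ on $\Phi^s$. Applying the congruence to $b^\beta b^\gamma$ then gives the lemma. ∎

Put $S=\mathbf F[X_1,\dots,X_{4d}]$. By Lemma 2, the graded rings for $v_n$ are
$$\operatorname{gr}_n\Lambda=S[\epsilon],\qquad \operatorname{gr}_n\mathcal D(H)=S[\epsilon^{\pm1}],$$
where $X_i$ and $\epsilon$ are the symbols of $b_i$ and $\varpi$.

For $\mu\in\Lambda$ with image $\bar\mu\in\mathbf F[[H]]$, let $\deg\bar\mu$ be the least value of $\sum w_i\gamma_i$ over the monomials of $\bar\mu$. Then $p^{-n}\deg\bar\mu\ge v_n(\mu)$. So Lemma 2 also shows that the graded ring of $\mathbf F[[H]]$ for $\deg$ is $S$.

Fix $y\in\Pi'$ and let $I\subset\Lambda$ be its annihilator, a closed left ideal. Let $\mathfrak a\subset S$ be the graded ideal of the image of $I$ in $\mathbf F[[H]]$. It does not depend on $n$.

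**Lemma 3.** *For all large $n$, $\operatorname{gr}_nI=\mathfrak a[\epsilon]$.*

*Proof.* Choose $\mu_1,\dots,\mu_t\in I$ such that the leading forms of the $\bar\mu_i$ generate $\mathfrak a$. Take $n$ with $p^{-n}\deg\bar\mu_i<v(\varpi)$ for all $i$. Then the $v_n$-symbol of $\mu_i$ is the leading form of $\bar\mu_i$. This gives $\mathfrak a[\epsilon]\subset\operatorname{gr}_nI$.

Conversely, let $0\ne\mu\in I$. Successive approximation gives $\bar\mu=\sum\bar a_i\bar\mu_i$ with $\deg\bar a_i+\deg\bar\mu_i\ge\deg\bar\mu$. Lift each $\bar a_i$ to $a_i\in\Lambda$ coefficientwise, lifting $0$ to $0$. Then
$$v_n(a_i\mu_i)\ge p^{-n}\deg\bar\mu\ge v_n(\mu),\qquad \mu=\sum a_i\mu_i+\varpi\mu'.$$
Here $v_n(\varpi\mu')\ge v_n(\mu)$, and $\mu'\in I$ because $\Lambda/I\subset\Pi'$ has no $\varpi$-torsion. Repeat with $\mu'$. After $k$ steps the remainder lies in $\varpi^k\Lambda$, so eventually its valuation exceeds $v_n(\mu)$. Hence the symbol of $\mu$ lies in the ideal generated by the symbols of the $\mu_i$. ∎

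**Lemma 4.** *Every prime $\mathfrak p\supset\mathfrak a$ of $S$ contains $X_i$ for all $i>d$.*

*Proof.* By flatness, the annihilator of $1\otimes y\in N$ in $\mathcal D(H)$ is $\mathcal D(H)I$, in which $I[1/p]$ is dense. So for large $n$, Lemma 3 puts the symbol of every element killing $N$ in the prime ideal $\mathfrak p[\epsilon^{\pm1}]$.

We first compute the symbol of $x_i=p^{-\kappa}\log(1+b_i)$. Among the terms $\pm b_i^s/s$ with $v(s)=t$, the one with $s=p^t$ has least valuation. Passing from $p^t$ to $p^{t+1}$ changes the valuation by $p^{t-n}(p-1)w_i-1$. This is negative for $t<n$ and positive for $t\ge n$. Hence $v_n(x_i)=w_i-n-\kappa$, and the symbol of $x_i$ is $X_i^{p^n}$ times a unit independent of $i$.

For $d<i\le 2d$, the element $x_i$ minus a scalar kills $N$. For large $n$ the scalar does not affect the symbol, so $X_i\in\mathfrak p$.

Put $\nu=w-n-\kappa$. By the choice of weights, every summand in (2) has valuation $\nu$. Let $\eta$ be the symbol of $\sigma(\vartheta)$, a nonzero constant times a positive power of $\epsilon$. Up to units, the symbols of $e$ and $f$ are
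$$\sum_j\eta^jY_{j,n}\quad\text{and}\quad\sum_j(-\eta)^jY_{j,n},\qquad\text{where } Y_{j,n}=\sum_i\bar u_iX_{ij}^{p^n}\tag{3}$$
and $\bar u_i\in\mathbf F$ is the residue of $\sigma(u_i)$.

By (1) we have $v_n(4fe)<2\nu$, whereas $v_n(h)\ge\nu$. Also $\nu\to-\infty$. So for large $n$ the symbol of $\Omega-c$ is that of $4fe$, and one of the two sums in (3) lies in $\mathfrak p[\epsilon^{\pm1}]$. In either case, comparing powers of $\epsilon$ gives $Y_{j,n}\in\mathfrak p$ for all $j$. Taking $p^n$-th roots,
$$\sum_i\bar u_i^{\,p^{-n}}X_{ij}\in\mathfrak p\qquad\text{for all $j$ and all large $n$.}$$
The $\bar u_i$ are linearly independent over $\mathbf F_p$. So the Moore matrix $(\bar u_i^{\,p^{-n}})$, for $r$ consecutive values of $n$, is invertible. Hence all $X_{ij}$ lie in $\mathfrak p$. ∎

*Proof of Proposition 1.* By Lemma 4 there is $s$ with $X_i^s\in\mathfrak a$ for all $i>d$. Let $P\subset\mathcal D(H)$ consist of the series involving only monomials $b^\gamma$ with $\gamma_i<s$ for all $i>d$. It is closed and is a finitely generated left $\mathcal D(T)$-module.

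Fix $n_0$ for which Lemma 3 holds. Then $\operatorname{gr}_{n_0}\Lambda=\operatorname{gr}_{n_0}(P\cap\Lambda)+\operatorname{gr}_{n_0}I$. By successive approximation, each $b^\gamma$ is congruent modulo $I$ to some $r_\gamma\in P\cap\Lambda$ with $v_{n_0}(r_\gamma)\ge v_{n_0}(b^\gamma)$. Since $r_\gamma$ has integral coefficients, for all $n\ge n_0$ we have
$$v_n(r_\gamma)\ge p^{n_0-n}v_{n_0}(r_\gamma)\ge v_n(b^\gamma).$$
So for any $\mu=\sum a_\gamma b^\gamma\in\mathcal D(H)$, the series $\sum a_\gamma r_\gamma$ converges in $P$, and it acts on $1\otimes y$ as $\mu$ does. Thus $\mathcal D(H)(1\otimes y)=P(1\otimes y)$. By (B), $N$ is a finite sum of such modules. ∎

## 4. Three lemmas on the character variety

Put $R=\mathcal D(T)$ and fix a surjection $R^m\to N$. Closed $R$-submodules of $N$ have closed preimages in $R^m$. By (C) they are therefore coadmissible over $R$, as are the quotients of one by another.

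The $h_\sigma\in R$ are independent linear combinations of $\log(1+b_1),\dots,\log(1+b_d)$. Hence
$$(h_\sigma)_{\sigma\in\Sigma}:\mathcal X\to\mathbf A^d\ \text{ is an étale group homomorphism, surjective on $\overline E$-points.}\tag{4}$$

For $t\in T$ put $\alpha_\sigma(t)=\sigma(t)^2$. This character is injective, since $T$ is torsion-free, and $h_\tau(\alpha_\sigma)=2\delta_{\sigma\tau}$. The group $T$ acts on $e_\sigma$ by $\alpha_\sigma$ and on $f_\sigma$ by $\alpha_\sigma^{-1}$. For $a\in R$, write $a^\chi$ for the translate $\psi\mapsto a(\chi\psi)$. By density of $E[T]$ in $R$,
$$a\,e_\sigma=e_\sigma\,a^{\alpha_\sigma},\qquad a\,f_\sigma=f_\sigma\,a^{\alpha_\sigma^{-1}}\qquad(a\in R).\tag{5}$$

A *$\sigma$-module* is a coadmissible $R$-module with an action of $\mathfrak s_\sigma$ in which $h_\sigma$ acts through $R$, (5) holds, and $\Omega_\sigma=c_\sigma$. Any quotient of two closed $G$-stable subspaces of $N$ is a $\sigma$-module for every $\sigma$. Write $Q^\sigma$ for the $E[h_\sigma]$-torsion of a $\sigma$-module $Q$.

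If $c_\sigma=k(k+2)$ for an integer $k\ge0$, put $k_\sigma=k$ and $q_\sigma=\prod_{i=0}^{k}(h_\sigma-k+2i)$. Otherwise put $q_\sigma=1$.

**Lemma 5.** *For a $\sigma$-module $Q$, the torsion $Q^\sigma$ equals $\ker q_\sigma$ and is the set of $\mathfrak s_\sigma$-finite vectors. If it is nonzero, it is a direct sum of copies of $\operatorname{Sym}^{k_\sigma}E^2$.*

*Proof.* First consider any $\mathfrak s_\sigma$-module with $\Omega_\sigma=c_\sigma$ whose torsion is killed by a single nonzero polynomial in $h_\sigma$. The torsion is a submodule on which $h_\sigma$ has finitely many eigenvalues in $\overline E$. Since $e_\sigma,f_\sigma$ shift generalized eigenspaces by $\pm2$, they are nilpotent on it. By Poincaré–Birkhoff–Witt it is a sum of finite-dimensional modules. All the assertions then follow for this module from the classification of finite-dimensional $\mathfrak{sl}_2$-modules.

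For large $n$, translation by $\alpha_\sigma$ preserves $R_n$, so (5) extends the action of $\mathfrak s_\sigma$ to $R_n\otimes_RQ$. The torsion of this module is finitely generated over $R_n$, so the first paragraph shows that $q_\sigma$ kills it. Passing to the limit, $q_\sigma$ kills $Q^\sigma$. The first paragraph now applies to $Q$. ∎

If $J\subset\Sigma$ and $k_\sigma$ is defined for all $\sigma\in J$, put $\mathfrak j_J=(h_\sigma-k_\sigma:\sigma\in J)\subset R$.

**Lemma 6.** *Suppose that for every $\sigma\in J$, $Q\subset M$ is an inclusion of $\sigma$-modules and $Q=Q^\sigma$. Then $Q/\mathfrak j_JQ\to M/\mathfrak j_JM$ is injective.*

*Proof.* Take $\sigma\in J$ and put $t=h_\sigma-k_\sigma$. Since $k_\sigma$ is a simple root, $q_\sigma$ is a nonzero scalar multiple of $t-t^2a$ for some $a\in E[h_\sigma]$. Suppose $y\in M$ and $ty\in Q$. Then $y$ is torsion, so Lemma 5 gives $ty=t\cdot a(ty)\in tQ$. Thus $Q/tQ\to M/tM$ is injective. This inclusion satisfies the hypothesis for $J\setminus\{\sigma\}$, because $t$ commutes with the other $\mathfrak s_\tau$. Induct on $|J|$. ∎

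Put $\mathcal Y_\sigma=\{\psi\in\mathcal X(\overline E):h_\tau(\psi)=0\text{ for all }\tau\ne\sigma\}$.

**Lemma 7.** *Let $W$ be a $\sigma$-module with $W^\sigma=0$. Its support in $\mathcal X(\overline E)$ is stable under multiplication by $\mathcal Y_\sigma$.*

*Proof.* The annihilator sheaf of $W$ is coherent, hence generated by global sections. So the support is the zero set of $\operatorname{Ann}_RW$. Write $\alpha=\alpha_\sigma$. If $a$ kills $W$, then on $W$
$$0=4f_\sigma ae_\sigma=(c_\sigma-h_\sigma^2-2h_\sigma)\,a^\alpha .$$
Since $W^\sigma=0$, the translate $a^\alpha$ also kills $W$. Hence $a(\chi\alpha^i)=0$ for all $i\ge0$ and all $\chi$ in the support.

Let $\psi\in\mathcal Y_\sigma$, and let $E'/E$ be a finite extension containing the values of $\chi$ and $\psi$. The linear form $\phi\mapsto a(\chi\phi)$ is continuous on $C^{\rm an}(T,E')$. It therefore vanishes on the closure $\mathcal C$ of the subalgebra $E'[\alpha]$. It remains to show that $\psi\in\mathcal C$.

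Let $\mathcal A_n\subset C^{\rm an}(T,E')$ be the Banach algebra of functions analytic on the cosets of $T^{p^n}$. The $\mathcal A_n$-norm of a locally analytic function tends to its supremum norm as $n\to\infty$.

Let $U\subset T$ be open and closed. Since $\alpha$ embeds $T$ as a compact subset of $E$, the $p$-adic Weierstrass approximation theorem [Kap] gives $\phi\in E[\alpha]$ with $\sup|\phi-1_U|<1$. Then $\|\phi-1_U\|<1$ in some $\mathcal A_n$, and there $\phi^{p^i}\to1_U$. So $1_U$ lies in the algebra $\mathcal C$.

The derivative of $\psi$ is $s=h_\sigma(\psi)/2$ times that of $\alpha$. So for large $n$ and every coset $U=t_0T^{p^n}$,
$$\psi\,1_U=\psi(t_0)\sum_{i\ge0}\binom si\Big(\frac{\alpha}{\alpha(t_0)}-1\Big)^i1_U,$$
with convergence in $\mathcal A_n$. Summing over the cosets gives $\psi\in\mathcal C$. ∎

## 5. Smooth representations with bounded toric multiplicities

**Proposition 8.** *Let $\rho=\rho_1\oplus\dots\oplus\rho_s$ be a sum of nonzero $E$-representations of $G$ that are smooth on $G_1$. Suppose every character of $T$ has multiplicity at most $m$ in $\overline E\otimes\rho$. Then $s\le C$, where $C$ depends only on $G$, $E$ and $m$. For $\mathrm{GL}_2(F)$ one can take $C=2m$.*

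*Proof.* Put $K_n=G_1\cap(1+p^n\mathcal O_B)$. Since $T^{p^{n-1}}\subset K_n$,
$$\dim\rho^{K_n}\le m\,p^{d(n-1)}.\tag{6}$$

**The case $G=\mathrm{GL}_2(F)$.** At most $m$ of the $\rho_i$ are trivial on $G_1$, as each of those contains the trivial character of $T$.

Consider any other $\rho_i$, and write $\mathbf u(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. The conjugates of $\mathbf u(F)$ generate $G_1$, so some $y\in\rho_i$ is not fixed by $\mathbf u(F)$. After applying a diagonal matrix, we may assume that $y$ is fixed by $\mathbf u(\mathcal O_F)$ but not by $\mathbf u(\pi^{-1}\mathcal O_F)$.

The vector $\operatorname{diag}(p^n,1)y$ is then fixed by $\mathbf u(p^n\mathcal O_F)$ but not by $\mathbf u(p^n\pi^{-1}\mathcal O_F)$. For large $n$ it is also fixed by the diagonal and lower unipotent parts of $K_n$, hence by $K_n$.

So $\overline E\otimes\rho_i^{K_n}$ contains a character of $\mathbf u(\mathcal O_F/p^n)$ that is nontrivial on $\mathbf u(p^n\pi^{-1}\mathcal O_F)$. Its conjugates under $\operatorname{diag}(\mathcal O_F^\times,1)$ also occur, and there are $|(\mathcal O_F/p^n)^\times|\ge p^{d(n-1)}$ of them. Taking $n$ large enough for all such $\rho_i$, we see from (6) that there are at most $m$ of these.

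**The case $G=D^\times$.** Let $\mathfrak l$ be the trace-zero part of $\mathcal O_D$. Let $\mathfrak l^*\subset\mathfrak l[1/p]$ be its dual lattice for $\langle\xi,z\rangle=\operatorname{Tr}_{F/\mathbf Q_p}\operatorname{Trd}(\xi z)$.

Let $n\ge2$. For $z\in\mathfrak l$ we have $\exp(p^{n+1}z)\equiv1+p^{n+1}z$ modulo $p^{2n+1}$. This gives a $G$-equivariant isomorphism
$$\mathfrak l/p^n\mathfrak l\cong K_{n+1}/K_{2n+1}.$$
Fix a primitive $p^n$-th root of unity $\zeta$. The characters of this group are $z\mapsto\zeta^{\langle\xi,z\rangle}$ for $\xi\in\mathfrak l^*/p^n\mathfrak l^*$. Let $\Xi$ be the set of those occurring in $\overline E\otimes\rho^{K_{2n+1}}$. By (6),
$$|\Xi|\le m\,p^{2dn}.$$

Let $\Gamma$ be the intersection of $1+p^2\mathbf Z_p$ with the image of the cyclotomic character of $\operatorname{Gal}(\overline E/E)$. It is open in $\mathbf Z_p^\times$. The space $\rho^{K_{2n+1}}$ is $G$-stable and defined over $E$, so $\Xi$ is stable under
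$$\xi\mapsto u\,g\xi g^{-1},\qquad (g,u)\in\mathcal O_D^\times\times\Gamma.$$
This group acts through its reduction modulo $p^n$, which has order $\gg p^{(4d+1)n}$. Here and below, implied constants depend only on $D$ and $E$.

Suppose $\rho^{K_{2n+1}}\ne\rho^{K_{2n-1}}$. Then $\Xi$ contains the class of some $\xi\notin p^2\mathfrak l^*$, and $v(\xi)=O(1)$. We bound the stabilizer of this class. Write $\approx$ for congruence modulo $p^{n-O(1)}\mathcal O_D$.

If $(g,u)$ fixes the class, then $u\,g\xi g^{-1}\xi^{-1}\approx1$. Taking reduced norms gives $u^2\approx1$, so $u\approx1$. Hence $g\approx\xi g\xi^{-1}$, and
$$g\approx\tfrac12(g+\xi g\xi^{-1}).$$
Since $\xi^2\in F$, the right side commutes with $\xi$. It therefore lies in the field $F(\xi)$, which has degree $2d$ over $\mathbf Q_p$. So there are $O(p^{2dn})$ such pairs $(g,u)$ modulo $p^n$.

It follows that $|\Xi|\gg p^{(2d+1)n}$. Comparing with the upper bound gives $n\le n_1$ for some $n_1=n_1(D,E,m)\ge1$. By smoothness $\rho=\rho^{K_{2n_1+1}}$, and so $s\le\dim\rho\le mp^{2dn_1}$. ∎

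## 6. Proof of the theorem

Let $N_0\subsetneq N_1\subsetneq\dots\subsetneq N_l$ be closed $G$-stable subspaces of $N$. For each $i\ge1$ choose $J\subset\Sigma$, possibly empty, maximal such that
$$Q_i=\bigcap_{\sigma\in J}(N_i/N_{i-1})^\sigma\subset N_i/N_{i-1}$$
is nonzero. Call $J$ the *type* of $i$. By the two descriptions of torsion in Lemma 5, $Q_i$ is closed and $G$-stable. We have $Q_i^\sigma=Q_i$ for $\sigma\in J$ and $Q_i^\sigma=0$ for $\sigma\notin J$.

Fix a type $J$ that occurs, and write $\mathfrak j=\mathfrak j_J$. Let $Z\subset\mathcal X$ be the closed subspace defined by $\mathfrak j$. By (4) it is smooth and nonempty, of dimension $d-|J|$. For $\chi\in Z(\overline E)$ and a coadmissible module $Q$, let $\operatorname{rk}_\chi Q$ be the rank of the stalk of $Q/\mathfrak jQ$ over the domain $\mathcal O_{Z,\chi}$.

Let $\overline N_i$ be the image of $N_i$ in $N/\mathfrak jN$. If $i$ has type $J$, Lemma 6 with $M=N/N_{i-1}$ embeds $Q_i/\mathfrak jQ_i$ in $\overline N_i/\overline N_{i-1}$. Rank is additive on modules killed by $\mathfrak j$, so
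$$\sum_{i\text{ of type }J}\operatorname{rk}_\chi Q_i\ \le\ \operatorname{rk}_\chi N\ \le\ m\qquad\text{for every }\chi\in Z(\overline E).\tag{7}$$

**Types $J\ne\Sigma$.** By Lemma 5, $W=Q_i/\mathfrak jQ_i$ is isomorphic to the highest weight space of $Q_i$ for $\bigoplus_{\sigma\in J}\mathfrak s_\sigma$. So $W\ne0$, and for $\sigma\notin J$ it is a $\sigma$-module with $W^\sigma=0$.

By Lemma 7, the support of $W$ is a nonempty subset of $Z(\overline E)$ stable under $\mathcal Y_\sigma$ for every $\sigma\notin J$. Each $\mathcal Y_\sigma$ contains the kernel of (4) and maps onto the $\sigma$-axis. As $J\ne\Sigma$, these groups together act transitively on $Z(\overline E)$. So $W$ has support $Z$, and since $Z$ is reduced, $\operatorname{rk}_\chi Q_i\ge1$. By (7), at most $m$ indices have type $J$.

**Type $\Sigma$.** Now $Z$ is reduced of dimension zero, so $\operatorname{rk}_\chi Q_i$ is the dimension of the fibre $\overline E\otimes_{R,\chi}Q_i$.

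Let $V=\bigotimes_\sigma\operatorname{Sym}^{k_\sigma}E^2$, an algebraic representation of $G\subset\prod_\Sigma\mathrm{GL}_2(E)$. Let $\lambda$ be the character of $T$ on the line $V/\mathfrak jV$. By Lemma 5, $U(\mathfrak s)$ acts on $Q_i$ through $\operatorname{End}V$. By reflexivity, the continuous dual $Q_i'$ is a nonzero subquotient of $\Pi^{\rm an}$, and as an $\mathfrak s$-module it is a sum of copies of $V^*$. Hence
$$\rho_i=(V\otimes Q_i')^{\mathfrak s}=\operatorname{Hom}_{\mathfrak s}^{\rm cont}(Q_i,V)$$
is a nonzero representation of $G$. It is smooth on $G_1$, since its vectors are locally analytic and killed by $\operatorname{Lie}G_1$.

Let $\phi\in\overline E\otimes\rho_i$ be a $T$-eigenvector with smooth character $\theta$, and put $\chi=\lambda\theta^{-1}\in Z(\overline E)$. Composing $\phi$ with $V\to V/\mathfrak jV$ gives a continuous linear form $\bar\phi$ on $Q_i$ with $\bar\phi(ty)=\chi(t)\bar\phi(y)$ for $t\in T$. So $\bar\phi$ factors through the fibre at $\chi$. It determines $\phi$, because $V$ is absolutely irreducible over $\mathfrak s$.

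Thus $\theta$ has multiplicity at most $\operatorname{rk}_\chi Q_i$ in $\overline E\otimes\rho_i$. By (7), Proposition 8 applies to $\bigoplus\rho_i$. So at most $C$ indices have type $\Sigma$.

Adding over all types gives
$$l\le(2^d-1)\,m+C,$$
independently of the chain. This proves the theorem. ∎

In particular, for $G=\mathrm{GL}_2(F)$ both lengths are at most $(2^d+1)m$, where $m$ is the number of generators of $N$ over $\mathcal D(T)$.

## References

[Ami] Y. Amice, *Interpolation $p$-adique*, Bull. Soc. Math. France **92** (1964), 117–180.

[BS] M. Boyarchenko and M. Sabitova, *The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem*, Israel J. Math. **165** (2008), 67–91.

[Din] P. Ding, *Finite length of locally analytic vectors for $\mathrm{GL}_2(F)$ and $D_F^\times$*, arXiv:2610.15841.

[DLLM] A. Dotto, D. Le, B. V. Le Hung and S. Morra, *A note on finite length for $\mathrm{GL}_2$*, arXiv:2611.20896.

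[DPS] G. Dospinescu, V. Paškūnas and B. Schraen, *Gelfand–Kirillov dimension and the $p$-adic Jacquet–Langlands correspondence*, J. Reine Angew. Math. **801** (2023), 57–114.

[HW] Y. Hu and H. Wang, *On some $p$-adic and mod $p$ representations of quaternion algebra over $\mathbf Q_p$*, J. Reine Angew. Math. **812** (2024), 163–210.

[Kap] I. Kaplansky, *The Weierstrass theorem in fields with valuations*, Proc. Amer. Math. Soc. **1** (1950), 356–357.

[LW] H. Liu and H. Wang, *On the finite length of some $p$-adic representations of the quaternion algebra over $\mathbf Q_p$*, arXiv:2510.19218.

[Paš] V. Paškūnas, *On some consequences of a theorem of J. Ludwig*, J. Inst. Math. Jussieu **21** (2022), 1067–1106.

[Sor] R. Sorgdrager, *Gelfand–Kirillov bound for $p$-adic Banach representations with infinitesimal character for $\mathrm{GL}_2$ and quaternion units*, arXiv:2602.08856.

[ST] P. Schneider and J. Teitelbaum, *Algebras of $p$-adic distributions and admissible representations*, Invent. Math. **153** (2003), 145–196.

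[Zha] J. Zhao, with an appendix by Y. Hu, *Ramified tori and Gelfand–Kirillov dimension of mod $p$ representations*, arXiv:2611.04350.
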